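# Optimal Asymmetric Diffusion

Claude

*Autonomous unpublished manuscript*

Abstract

Excluded volume alone can make a pore conduct better in one direction than in the other. We determine how large a pore must be to do this to a given degree. For lattice Brownian particles between ideal reservoirs whose chemical potentials differ by $\varepsilon k_BT$, the smallest pore with a forward-to-backward current ratio $R$ has of order $\ln R+\ln(1/\varepsilon)$ sites. Conventional blocking needs of order $(\ln R)/\varepsilon$. The optimal order is reached by a single species of rigid particle, in a pore that starts empty and has no binding energies or tuned rates. In the steady state this pore is an ideal diode up to an exponentially small error, even when the gradient and the concentrations are exponentially small. We also prove that every purely geometric pore must leak, which gives the matching bound.

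&nbsp;

A pore with no binding sites can still be a rectifier. Packard and Shaw (1) showed by simulation that extended particles may jam an asymmetric pore from one side while passing freely from the other, and the effect was later seen with glass beads (2). Both papers argue that a long enough pore will jam under an arbitrarily small gradient. Neither determines the length required, or what the best shape could achieve.

The standard account of channel block (3,4) supplies a benchmark. Suppose a blocker displaces $\zeta$ permeant particles as it enters. A chemical potential difference $\pm\varepsilon k_BT$ then leaves the pore open with probability $1/(1+Ae^{\mp\zeta\varepsilon})$, for some constant $A$. The two probabilities differ by a factor of at most $e^{2\zeta\varepsilon}$, so a ratio $R$ requires room for $(\ln R)/2\varepsilon$ particles. Here we prove that geometry can do exponentially better in $\varepsilon$, and we find its limit.

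Consider the network description of a pore used in (1), taken in continuous time. There are $n$ *nodes*, the possible placements of one particle. Some pairs of nodes are *linked*. Some pairs *exclude* each other, because particles placed there would overlap. A configuration is a set of occupied nodes containing no excluded pair. Certain nodes are *left ports* and certain others are *right ports*, and some path of links joins the two kinds. The following moves occur whenever the result is a configuration:

- a particle hops along a link to a vacant node, at rate 1;
- a particle at a port is removed, at rate 1;
- a vacant port is filled, at rate $\alpha$ on the left and $\beta$ on the right.

The feed rates represent the reservoir concentrations, and $\varepsilon=|\ln(\alpha/\beta)|$. The pore starts in the empty configuration $\emptyset$. Every move can be reversed, so there is a unique steady state $\pi$ on the reachable configurations. Let $J(\alpha,\beta)$ be the steady current from left to right. For $\alpha>\beta$, the rectification ratio is $R=|J(\alpha,\beta)/J(\beta,\alpha)|$.

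Our standard of free flow is a *bare hole*: a left port $\ell$ and a right port $r$, linked and excluding each other. Its steady weights and current are

$$w_\emptyset=1,\quad w_\ell=\frac{2\alpha+\beta}{3},\quad w_r=\frac{\alpha+2\beta}{3},\qquad J_0=\frac{\alpha-\beta}{3(1+\alpha+\beta)}. \qquad [1]$$

An ideal diode would carry $J_{\rm ideal}=J_0$ when $\alpha>\beta$, and $J_{\rm ideal}=0$ otherwise.

**Theorem 1.** *For every sufficiently large even $k$ there is a network with $n=70k+60$ nodes for which*

$$|J-J_{\rm ideal}|\le 2^{-k}|J_0|$$

*for all $\alpha,\beta\in[2^{-k/10},2^{k/10}]$ with $\varepsilon\ge2^{-k}$. In particular $R\ge2^k-1$. Its nodes, links and exclusions are exactly the placements, unit translations and overlaps of one connected rigid shape in a cavity of the cubic lattice. The shape does not depend on $k$.*

**Theorem 2.** *For every network with $n$ nodes, and all distinct $\alpha,\beta\in[1/K,K]$,*

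$$\frac{\varepsilon}{4K(8K)^n}\le|J|\le\frac{nK\varepsilon}{2},\qquad |\ln R|\le2^{n+1}\varepsilon .$$

**Corollary.** *Fix $K>1$. Let $\alpha>\beta$ lie in $[1/K,K]$, with $\varepsilon\le1$, and let $R_0\ge2$. The least number of nodes with which $R\ge R_0$ can be achieved satisfies*

$$c_1\left(\ln R_0+\ln\frac1\varepsilon\right)\le n_{\min}\le c_2\left(\ln R_0+\ln\frac1\varepsilon\right),$$

*where $c_1,c_2>0$ depend only on $K$.*

For the upper bound, take the least admissible $k$ with $2^k\ge\max(R_0+1,\,1/\varepsilon,\,K^{10})$. For the lower bound, Theorem 2 gives both $R_0\le2nK^2(8K)^n$ and $\ln2\le2^{n+1}\varepsilon$.

We first describe the pore, find its current, and build it from a solid shape. We then turn to arbitrary networks.

**A geared pore**

The gradient gives a slight bias to a small rotor. The rotor drives $k$ reduction gears, so the position of the last gear records about $3^k$ turns and accumulates the bias of all of them. The last gear opens or closes a hole. A brake keeps the rotor from leaking, and a ring of mutual obstructions keeps the parts from escaping. Every part is an ordinary particle supplied by the left reservoir.

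```
 b_3k — ... — b_1 — u_0 — u_1 — ... — u_k
                   / |     |           |
             driver  |     |           |
                   \ |     |           |
                    v_0 — v_1 — ... — v_k — passage
```

Figure 1. The slots of the pore, joined where rules (a)–(e) couple them. The pair $(u_i,v_i)$ is rotor $i$. The key and the ring of rule (f) are not drawn.

A *slot* is a row of positions, each with a *seated* node and a *raised* node. Links join the two nodes of each position, and join neighboring positions at the same height. All nodes of a slot exclude one another, so a slot holds at most one particle. Every raised node is a left port. We use the same symbol for a slot and for the position of its particle. The slots are as follows.

- The slots $u_0,\dots,u_k$ and $v_0,\dots,v_k$ have positions $-6,\dots,6$. In $u_0$ the position 0 is doubled, so that the row reads $\dots,-1,0'',0',1,\dots$. Both copies have numerical value 0.
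- The slots $b_1,\dots,b_{3k}$ have positions $-1,0,1$.
- The *key*, the *driver* and the *passage* have one position each. In the driver and the passage, the raised node is called $\ell$, and the seated node $r$ is a right port.

This makes $(52k+54)+18k+6=70k+60$ nodes.

Let $T$ be the piecewise linear function through $(-6,-6)$, $(-2,6)$, $(2,-6)$, $(6,6)$. Its slopes are $\pm3$. Each condition below concerns two slots, and we exclude the pairs of nodes that violate it. An empty slot therefore imposes nothing. Heights matter only where they are mentioned.

(a) *Rotors.* $|u_i|+|v_i|\in\{6,7\}$ for every $i$, and $(u_k,v_k)\ne(-6,0)$.

(b) *Gears.* $|u_i-T(u_{i+1})|\le3$ and $|v_i+T(v_{i+1})|\le3$ for $i<k$.

(c) *Brake.* $b_1\ne0$ requires $u_0\ne0$, and $b_{j+1}\ne0$ requires $b_j\ne0$.

(d) *Driver.* An occupied driver requires $u_0=0$ and requires $v_0=6$. It is compatible with $u_0=0'$ only if the driver particle is raised and the $u_0$ particle is seated.

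(e) *Passage.* An occupied passage requires $v_k>0$.

(f) *Ring.* Put all slots except the driver and the passage in the cyclic order

$$\text{key},\ u_k,\ b_{3k},b_{3k-1},b_{3k-2},\ u_{k-1},\ \dots,\ u_1,\ b_3,b_2,b_1,\ u_0,\ v_0,v_1,\dots,v_k .$$

The seated nodes of each slot exclude the raised nodes of the next. There is one exception: the seated node $v_k=0$ does not exclude the raised key.

Call a configuration *locked* if every ring slot holds a seated particle. The only move out of the locked set is to raise the key when $v_k=0$.

**Steady state**

In this section $K=2^{k/10}$ and $\Lambda=4nK^2$. Every move has rate at least $1/K$, and the total rate out of a configuration is at most $4nK$. The balance equations therefore show that the steady probabilities of two configurations one move apart differ by a factor of at most $\Lambda$.

We begin by showing that an incomplete machine comes apart in a few moves.

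**Lemma 1.** *If a configuration $\omega$ is unlocked, or is locked with $v_k=0$, then it is reachable and $\Lambda^{-n}\le\pi(\omega)/\pi(\emptyset)\le\Lambda^n$.*

*Proof.* Empty the driver and the passage, and remove all raised particles. If $\omega$ was locked, raise and remove the key. Some ring slot is now empty. Go round the ring from that slot, raising and removing each particle in turn. Each step is allowed because the preceding slot is empty. We have used at most two moves per slot, hence at most $n$ moves. ∎

Next we show that the complete machine counts turns. The pairs $(u,v)\in\{-6,\dots,6\}^2$ with $|u|+|v|\in\{6,7\}$ form a cycle of length 48 under unit steps:

$$(6,0),(6,1),(5,1),(5,2),\dots,(1,6),(0,6),(-1,6),\dots$$

Number them $0,1,2,\dots$ modulo 48. In a locked configuration, let $a_i$ be the number of $(u_i,v_i)$. Rule (a) forbids $a_k=24$, so we regard $a_k$ as an integer in $[-23,23]$. It has the same sign as $v_k$.

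**Lemma 2.** *There is an integer function $X$ on locked configurations with $X\equiv a_0 \pmod{48}$ and*

$$|X-3^ka_k|\le5\cdot3^k. \qquad [2]$$

*A move between locked configurations changes $X$ by $\pm1$ if it changes $a_0$ by $\pm1$, and otherwise leaves $X$ fixed. Both values $X=\pm23\cdot3^k$ are reachable.*

*Proof.* Let $C$ be the 48-periodic function with $C(a)=6-|a|/2$ for $|a|\le24$, and let $S(a)=C(a-12)$. Then $u_i$ and $v_i$ lie within $1/2$ of $C(a_i)$ and $S(a_i)$. Since $T(u)=C(36-6u)$ and $C(a+24)=-C(a)$, we have

$$T(C(a))=C(3a),\qquad T(S(a))=-S(3a).$$

The two expressions inside the absolute values in rule (b) therefore lie within $1/2+3/2=2$ of

$$C(a_i)-C(3a_{i+1})\quad\text{and}\quad S(a_i)-S(3a_{i+1}). \qquad [3]$$

Let $d_i\in(-24,24]$ be congruent to $a_i-3a_{i+1}$ modulo 48. If $|d_i|\le3$, the expressions in (b) are integers of size at most $3/2+2$, so (b) holds.

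Conversely, (b) makes both differences in [3] at most 5 in size. The point $(C,S)$ travels round the diamond $|C|+|S|=6$. Points on opposite sides differ by at least 6 in some coordinate, so our two points lie on the same side or on adjacent sides. Along two adjacent sides, one coordinate is monotone with slope $\pm1/2$. Hence (b) implies $|d_i|\le10$.

Now define

$$X=3^ka_k+\sum_{i<k}3^id_i .$$

The congruence and [2] follow at once. A forward step of rotor $i$ raises $d_i$ by 1 (or $a_k$, if $i=k$) and, if $i\ge1$, lowers $d_{i-1}$ by 3. These changes hold as integers, because the $d$'s remain in $[-10,10]$. They cancel in $X$ unless $i=0$.

For reachability, start with all $a_i=0$, all $b_j=0$, and the driver and passage empty. This configuration is reachable by Lemma 1. Suppose that $d_0=\dots=d_{i-1}=0$, and that a step of rotor $i$ is permitted by rotor $i+1$ (or by rule (a), if $i=k$). We claim that the step can be made with $d_0,\dots,d_{i-1}$ restored to zero. This is clear for $i=0$. For $i>0$, use induction to step rotor $i-1$ three times in the same direction, which keeps $|d_{i-1}|\le3$, and then step rotor $i$. Repeating this with $i=k$ gives $a_k=\pm23$ with all $d_i=0$. ∎

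The bias arises at $a_0=12$, where $(u_0,v_0)=(0,6)$. With everything else fixed and locked, $u_0$ and the driver form a chain with five states,

$$(0',\emptyset),\quad(0'',\emptyset),\quad(0',\ell),\quad(0'',\ell),\quad(0'',r).$$

Let $1,q,g_1,g_2,g_3$ be the steady weights of this chain taken alone. They satisfy

$$1+\alpha=q+g_1,\quad 2g_1=\alpha+g_2,\quad 3g_2=\alpha q+g_1+g_3,\quad 2g_3=\beta q+g_2 .$$

The last three equations give $8g_1=5\alpha+(2\alpha+\beta)q$, and the first then gives

$$q=\frac{8+3\alpha}{8+2\alpha+\beta}. \qquad [4]$$

Thus $\ln q$ has the sign of $\alpha-\beta$. Since $|\alpha-\beta|\ge\varepsilon/K$, we also have $|\ln q|\ge\varepsilon/(11K^2)$.

**Lemma 3.** *Let $1-\eta$ be the steady probability that the pore is locked and $v_k$ has the sign of $\alpha-\beta$. Then*

$$\eta\le\Lambda^{4n}\exp\left(-3^k|\ln q|/6\right). \qquad [5]$$

*Proof.* Give each locked configuration the weight

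$$\nu=q^{\,t}\,g\,w,\qquad t=\lceil(X-12)/48\rceil .$$

Here $g$ is the five-state weight if $a_0=12$, and is 1 otherwise. The factor $w$ is the weight [1] of the state of the passage.

We claim that $\nu$ is stationary for the moves between locked configurations. These moves fall into three classes, each of which balances separately.

1. Moves in the passage. With everything else fixed, they form a bare hole if $v_k>0$, and are absent otherwise. The factor $w$ balances them.
2. Moves of the five-state chain. Only rule (d) distinguishes $0'$ from $0''$, so the whole chain is available whenever $a_0=12$. The factor $g$ balances them.
3. All other hops. They have rate 1 in both directions and leave $\nu$ unchanged. Indeed, the only one that changes a factor of $\nu$ is the hop of $u_0$ between $0''$ and $-1$ at $v_0=6$, with the driver empty. In going to $-1$, $t$ rises by 1 while $g$ changes from $q$ to 1.

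Each of the five states is within two moves of $(0',\emptyset)$, so $g$ is within a factor $\Lambda^2$ of 1. Both $q$ and $w$ are within a factor $\Lambda$ of 1, and $|t-X/48|\le1$. Hence $\nu$ is within a factor $\Lambda^4$ of $q^{X/48}$.

Put $\phi=\pi/\nu$ on the reachable locked configurations. If $v_k\ne0$ in $\omega$, all neighbors of $\omega$ are locked, so $\pi$ and $\nu$ obey the same balance equation there. Dividing one equation by the other, and writing $W$ for the rates, gives

$$\phi(\omega)=\frac{\sum_{\omega'}\nu(\omega')W(\omega'\to\omega)\,\phi(\omega')}{\sum_{\omega'}\nu(\omega')W(\omega'\to\omega)} .$$

An extreme value of $\phi$ at $\omega$ is therefore shared by all its neighbors. Every reachable locked configuration is joined, through locked configurations, to one with $v_k=0$. So $\phi$ attains both its extremes at $v_k=0$, where Lemma 1 applies and $|X|\le5\cdot3^k$. Writing $Q=\exp(3^k|\ln q|/48)$, we obtain for every reachable locked $\omega$

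$$\Lambda^{-n-8}Q^{-5}q^{X/48}\le\frac{\pi(\omega)}{\pi(\emptyset)}\le\Lambda^{n+8}Q^{5}q^{X/48}.$$

Suppose $\alpha>\beta$. A reachable configuration with $X=23\cdot3^k$ has probability at most 1, so $\pi(\emptyset)\le\Lambda^{n+8}Q^{-18}$. A locked configuration with $v_k\le0$ has $X\le5\cdot3^k$ by [2], so its probability is at most $\Lambda^{n+8}Q^{10}\pi(\emptyset)$. By Lemma 1, this bound also holds for unlocked configurations. There are at most $2^n$ configurations, and therefore

$$\eta\le2^n\Lambda^{2n+16}Q^{-8}\le\Lambda^{4n}Q^{-8}.$$

For $\alpha<\beta$, reverse the signs of $X$ and $v_k$. ∎

The passage is thus almost always set correctly. The driver is a second route across the membrane, and the brake suppresses it.

**Lemma 4.** *The driver is occupied with probability at most $\eta+3\Lambda^3(\eta+8^{-k})$.*

*Proof.* In a locked configuration the nonzero $b$'s form an initial segment. For $j\ge1$, let $p_j$ be the probability of being locked with a segment of length $j$. Let $p_0$ be the probability of being locked with all $b$'s zero and $u_0\ne0$.

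For $0\le j<3k$, consider the set of locked configurations with a segment longer than $j$. Probability enters it at rate at least $2p_j$, because $b_{j+1}$ can move to either of $\pm1$. It leaves at rate $p_{j+1}$ by the reverse moves, and at rate at most $\eta$ by raising the key. Hence $p_{j+1}-\eta\ge2(p_j-\eta)$. Since $p_{3k}\le1$, this gives $p_0\le\eta+8^{-k}$.

Now take a locked configuration with the driver occupied. It has $u_0=0$, $v_0=6$ and all $b$'s zero. Rule (b) allows $u_0$ an interval of seven integers containing 0, so it allows at least one of $\pm1$. Empty the driver and move $u_0$ there. This takes at most three moves and ends in a configuration counted by $p_0$. At most three starting configurations have the same end, so their total probability is at most $3\Lambda^3p_0$. Unlocked configurations add at most $\eta$. ∎

We can now prove the estimate in Theorem 1. Ring slots have only left ports, so they carry no net current, and $J=J_{\rm passage}+J_{\rm driver}$.

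Rule (e) obstructs both nodes of the passage together. Let $P_\ell$ and $P_r$ be their occupation probabilities, and let $P_\emptyset$ be the probability that the passage is empty and unobstructed. Stationarity gives

$$2P_\ell=\alpha P_\emptyset+P_r,\qquad 2P_r=\beta P_\emptyset+P_\ell .$$

It follows that $J_{\rm passage}=P_\ell-P_r$ is exactly $J_0$ times the probability that the passage is unobstructed. Therefore $|J_{\rm passage}-J_{\rm ideal}|\le\eta|J_0|$.

For $\varepsilon\ge2^{-k}$ we have $3^k|\ln q|/6\ge(1.3)^k/66$, whereas $4n\ln\Lambda=O(k^2)$. So [5] gives $\eta\le8^{-k}$ for large $k$. The current through the driver is at most its occupation probability, so Lemma 4 gives $|J_{\rm driver}|\le7\Lambda^38^{-k}$. Finally, $|J_0|\ge2^{-k}/(9K^2)$. Together these yield

$$\frac{|J-J_{\rm ideal}|}{|J_0|}\le8^{-k}+63K^2\Lambda^34^{-k}=8^{-k}+4032\,n^3\,2^{-6k/5},$$

which is below $2^{-k}$ for large $k$.

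**A single shape**

To finish the proof of Theorem 1, we must produce these exclusions from the overlaps of one solid shape. The shape is a pair of crossed bars, with pins standing on the lower bar and studs hanging from the upper one.

Number the slots $j=1,2,\dots$ in the order

$$\text{driver},\ u_0,v_0,\ b_1,b_2,b_3,\ u_1,v_1,\ b_4,b_5,b_6,\ \dots,\ u_k,v_k,\ \text{key},\ \text{passage}.$$

Every rule joins slots at most five places apart. Lay $u_i$ along the $x$ axis for even $i$ and along $y$ for odd $i$, with $v_i$ perpendicular to $u_i$. Lay $b_j$ along $x$ for even $j$ and along $y$ for odd $j$. Give seated nodes height 0 and raised nodes height 1.

The rules now have two useful properties.

- Any rule that depends on positions joins perpendicular slots, or involves a slot with one position. The horizontal displacement between the two particles therefore determines whether a rule applies.
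- When a rule applies, it forbids $h-h'\ge\gamma$, where $h,h'$ are the two heights in a suitable order. For rules that ignore height, $\gamma=-1$. For the clause on $0'$ in (d), $\gamma=0$, with $h$ the height of $u_0$. For (f), $\gamma=1$, with $h$ the height of the next slot in the ring.

Away from the ends, the list repeats with period ten. Give the first ten and last ten slots types of their own, and classify the others by $j$ modulo 10. This gives types $\tau=1,\dots,30$. Slots within five places have different types. The rules between slots $j$ and $j+\delta$ depend only on $\delta$ and the two types, for every large even $k$.

Put $o_\tau=30\cdot2^\tau$, $\rho=o_{30}+7$ and $H=10\rho$. Place the positions of slot $j$ at consecutive lattice points within distance 7 of $(jH+o_\tau,\ jH+o_\tau)$, where $\tau$ is its type. Relative to its reference point, the particle consists of the following unit cells:

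- a lower bar, $|x|\le6H$, $|y|\le2\rho$, $z=0$;
- an upper bar, $|x|\le2\rho$, $|y|\le6H$, $z=8$;
- a post, $|x|,|y|\le2\rho$, $0\le z\le8$;
- a foot, $x=y=0$, $z=-2,-1$;
- ten pins, at $(x,y)=(\delta H,0)$ for $1\le|\delta|\le5$, with $1\le z\le4$;
- the studs, defined next.

Suppose a rule forbids $h-h'\ge\gamma$ for a particle at horizontal position $\xi$ in slot $j$ and one at $\xi'$ in slot $j+\delta$. We then include a stud at $(x,y)=\xi-\xi'+(\delta H,0)$, with $4+\gamma\le z\le7$. It lies within $2\rho$ of $(0,-\delta H)$ in each coordinate, so it hangs from the upper bar. The shape is connected and independent of $k$.

The cavity has a solid ceiling at $z\ge10$ and a solid floor at $z\le-1$. Grooves of depth two are cut beneath the slot positions. The bars force the height of a particle to be 0 or 1, and at either height the foot must lie in a groove. The placements are thus exactly the nodes, and the unit translations are exactly the links.

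It remains to check overlaps. Two particles in the same slot overlap at their posts. For a particle in slot $j$, the lower bar, pins and foot lie in the strip $|y-jH|\le3\rho$. The upper bar and studs lie in the strip $|x-jH|\le3\rho$, and the post lies in both. Parallel strips of different slots are disjoint. Comparing heights then shows that particles in different slots can meet only pin against stud.

Pin $\delta$ of slot $j$ can reach only the particle in slot $j+\delta$, and only those of its studs that were made for the same $\delta$. The differences $o_\tau-o_{\tau'}$, for distinct ordered pairs with $\tau\ne\tau'$, are at least 60 apart. Motion within the slots shifts a displacement by at most 14 from its central value. The pin can therefore reach only studs made for its own pair of types.

When the pin is aligned with such a stud, its top cell is at height $h+4$ and the stud's bottom cell is at height $h'+4+\gamma$. They overlap exactly when $h-h'\ge\gamma$, as required. This completes the proof of Theorem 1. ∎

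**Abstract models**

We now prove Theorem 2 for an arbitrary network. The property of excluded volume that matters is that taking one particle away never prevents another from moving.

For a move and its reverse, let $F_+$ and $F_-$ be the two steady probability flows. The entropy production (5) is the sum over these pairs

$$\sigma=\sum(F_+-F_-)\ln(F_+/F_-)=J\ln(\alpha/\beta)=|J|\varepsilon .$$

Here the terms in $\ln\pi$ cancel by stationarity, and only the ports have unequal forward and backward rates. The elementary inequality $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$ gives

$$\sum\left(\sqrt{F_+}-\sqrt{F_-}\right)^2\le s^2,\qquad s=\tfrac12\sqrt{|J|\varepsilon}. \qquad [6]$$

The total flow in both directions through the left ports is at most $nK$. The Cauchy–Schwarz inequality and [6] then give $J^2\le2nKs^2$, that is, $|J|\le nK\varepsilon/2$. This is a familiar type of bound (6).

For the lower bound, we show that a pore with a very small current would be empty too often for the current to be so small. Put $f=\sqrt\pi$. Some reachable configuration $\omega$ has $f(\omega)\ge2^{-n/2}$. Take any sequence of moves from $\omega$ to $\emptyset$, and delete from it every particle that is inserted along the way. The remaining moves are still allowed. After erasing loops, we have a path from $\omega$ to $\emptyset$ with fewer than $2^n$ steps. At most $n$ of them are removals, and the rest are hops.

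By [6], a hop from $\omega_1$ to $\omega_2$ has $f(\omega_1)\le f(\omega_2)+s$. A removal has $f(\omega_1)\le\sqrt K f(\omega_2)+s$. Following the path gives

$$2^{-n/2}\le K^{n/2}\left(f(\emptyset)+2^ns\right). \qquad [7]$$

Next, send a single particle across the empty pore, which takes at most $n+1$ moves. Applying [6] to each move and adding, we find

$$|\sqrt\alpha-\sqrt\beta|\,f(\emptyset)\le(n+1)s\le2^ns .$$

Now $|\sqrt\alpha-\sqrt\beta|\ge\varepsilon/(2\sqrt K)$, and $\varepsilon\le2\ln K\le2\sqrt K$. So each term in the parentheses of [7] is at most $2^{n+1}\sqrt K\,s/\varepsilon$. Squaring [7] gives

$$2^{-n}\le16K(4K)^ns^2/\varepsilon^2=4K(4K)^n|J|/\varepsilon ,$$

which is the lower bound on $|J|$.

The last inequality uses Hill's cycle formula (7). For an irreducible chain in which every move has a reverse, it states that

$$J=\frac1Z\sum_c m_c\left(\Pi_c^+-\Pi_c^-\right)\Phi_c .$$

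The sum is over the cycles of the configuration graph, each oriented to carry $m_c\ge0$ particles from left to right. The quantities $\Pi_c^\pm$ are the products of the rates round $c$ in the two directions. The factor $\Phi_c$ is the sum of rate products over spanning forests directed into $c$, and $Z$ is the corresponding sum over rooted spanning trees.

Here $\Pi_c^\pm$ are monomials with ratio $(\alpha/\beta)^{m_c}$. Their difference is therefore $\alpha-\beta$ times a polynomial with nonnegative coefficients. So $J=(\alpha-\beta)N/Z$, where $N$ and $Z$ have nonnegative coefficients and degree at most $2^n$. Exchanging $\alpha$ and $\beta$ changes each monomial, and hence each of $N$ and $Z$, by a factor of at most $\exp(2^n\varepsilon)$. This gives $|\ln R|\le2^{n+1}\varepsilon$. ∎

The proof also covers mixtures with blockers, such as the two sizes of square in (1). Each species is given its own nodes. A species that touches only one reservoir may be fed at any fixed rate in $[1/K,K]$. It has no net flux, so it changes neither the formula for $\sigma$ nor the ratios $\Pi_c^+/\Pi_c^-$.

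**Discussion**

The lower bound on the current is special to excluded volume, and does not follow from bounded rates and a finite number of states. To see this, give the geared pore one concerted move, of the kind found in a carrier protein. Let the driver's node $\ell$ exclude $u_0=0''$. In locked configurations with $v_0=6$, replace the hop between $0'$ and $0''$ by $(0',\ell)\leftrightarrow(0'',r)$, at rate 1. The five-state chain becomes a path with weights $1,\alpha,\alpha,\alpha/\beta$, and the proof of Lemma 3 applies with $q=\alpha/\beta$.

While this modified pore is locked, transfers through the driver are exactly the changes of one integer: $t$, plus 1 if $(u_0,v_0)=(0'',6)$. That integer is at most $3^k$ in size when the pore locks or unlocks, and each of these events occurs at rate at most $\eta$. Stationarity therefore bounds the locked part of the driver current by $2\cdot3^k\eta$. The unlocked part is at most $\eta$. By [5], $R$ is now doubly exponential in $n$ at fixed $\alpha>\beta$. A single concerted transition thus achieves what Theorem 2 forbids to every choice of shapes.

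Asymmetric transport of hard-core particles has also been studied in chains of asymmetric cavities (8) and in exclusion processes with random trap energies (9), by simulation and approximate closures. In the latter work, rectification arbitrarily close to equilibrium means a nonzero quadratic term in the current. Theorem 1 gives an exponentially large ratio at an exponentially small bias, while keeping the forward current of an open hole. We know of no earlier determination of the optimal size.

The closest precedent for the sensitivity is due to Owen and Horowitz (10). They bounded the logarithmic sensitivity of any kinetic scheme by a count of its states, and our bound on $|\ln R|$ adapts their spanning-tree argument to currents. They also found a binding scheme, nested hysteresis, whose sensitivity is exponential in the number of sites. Related optimal schemes have since been identified (11). Nested hysteresis uses driven binding rules and a hierarchy of widely separated rates. In the geared pore every hop has the same rate, the only interaction is overlap, and the only drive is the small gradient being detected.

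Several ingredients of the construction are borrowed. Bennett (12) described computers made of rigid, loosely fitting parts in Brownian motion. Exponentially long motions of interlocking pieces are familiar from the Chinese rings and from puzzles with zigzag grooves, and they underlie the difficulty of sliding-block problems (13). Packard and Shaw (1) themselves pointed to a connection with motion planning. The separate balancing of classes of moves in Lemma 3 is the method of partial balance (14).

The results have three limitations. First, they concern the steady state. Winding the gears takes at least of order $3^k$ hops, and we make no claim that assembly or switching is fast. Second, the reservoirs are ideal. Particles are inserted at a port whenever they fit and are removed there directly, and no route between the port and a bulk fluid is modeled. Third, the particle is very large and specially designed, and the constants have not been optimized. Theorem 2 applies to plain squares or cubes on a lattice, but we have not shown that they attain the optimal scaling.

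**Conclusion**

For lattice Brownian motion with only excluded volume, rectification by a factor $R$ at bias $\varepsilon$ requires of order $\ln R+\ln(1/\varepsilon)$ sites, and that many suffice. One species of rigid particle is enough. The suggestion that geometric jamming can persist arbitrarily close to equilibrium is therefore correct in this setting, and the pore need grow only logarithmically as equilibrium is approached.

**References**

1. N. Packard and R. Shaw, Asymmetric diffusion, arXiv:cond-mat/0412626 (2004).
2. R. S. Shaw, N. Packard, M. Schröter and H. L. Swinney, Geometry-induced asymmetric diffusion, *Proc. Natl. Acad. Sci. USA* **104**, 9580 (2007).
3. B. Hille and W. Schwarz, Potassium channels as multi-ion single-file pores, *J. Gen. Physiol.* **72**, 409 (1978).
4. M. Spassova and Z. Lu, Coupled ion movement underlies rectification in an inward-rectifier K⁺ channel, *J. Gen. Physiol.* **112**, 211 (1998).
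5. J. Schnakenberg, Network theory of microscopic and macroscopic behavior of master equation systems, *Rev. Mod. Phys.* **48**, 571 (1976).
6. N. Shiraishi, K. Saito and H. Tasaki, Universal trade-off relation between power and efficiency for heat engines, *Phys. Rev. Lett.* **117**, 190601 (2016).
7. T. L. Hill, *Free Energy Transduction and Biochemical Cycle Kinetics* (Springer, 1989).
8. G. P. Suárez, M. Hoyuelos and H. O. Mártin, Transport in a chain of asymmetric cavities: effects of the concentration with hard-core interaction, arXiv:1310.1883 (2013).
9. I. Sakai and T. Akimoto, Sample-specific rectification-like response in a boundary-driven exclusion process, arXiv:2609.03560 (2026).
10. J. A. Owen and J. M. Horowitz, Size limits the sensitivity of kinetic schemes, *Nat. Commun.* **14**, 1280 (2023).
11. S. Fancher and J. Horowitz, Topological building blocks of nonequilibrium response, arXiv:2607.12096 (2026).
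12. C. H. Bennett, The thermodynamics of computation—a review, *Int. J. Theor. Phys.* **21**, 905 (1982).
13. R. A. Hearn and E. D. Demaine, *Games, Puzzles, and Computation* (A K Peters, 2009).
14. F. P. Kelly, *Reversibility and Stochastic Networks* (Wiley, 1979).
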